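# Exact maximum output power of Brownian heat engines with optimally controlled friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The output power of a Brownian heat engine depends on how strongly the particle is coupled to the heat bath, and the best constant friction coefficient is an intermediate one. We treat the friction coefficient as a control parameter and maximize the output power over all cycles of the exact equation of motion. For a stiffness bounded from above, we obtain the maximum output power at every temperature ratio, together with the trade-off between power and efficiency. The optimal cycles alternate pulses of strong friction with frictionless strokes. At small Carnot efficiency $\eta_C$, their output power scales as $\eta_C^{3/2}$ rather than $\eta_C^2$, and their efficiency is $2\eta_C/3$. This scaling persists when the stiffness is confined to a positive interval, where we find the sharp coefficient and the crossover caused by a bound on the friction.

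---

*Introduction.* Which friction coefficient and which control protocol give a Brownian heat engine its largest output power? For a harmonically trapped particle, optimal cycles were first found in the overdamped [1] and the underdamped [2,3] limits. Chen and Quan [4] connected the two limits by applying the Pontryagin maximum principle to an approximate first-order equation of motion. They found that an intermediate friction coefficient is best, and obtained a maximum output power $P_{\rm bound}$ that depends only on the largest stiffness and the bath temperatures. Chatterjee, Holubec and Marathe [5] later optimized the exact dynamics numerically. Both studies hold the friction constant, and neither proves global optimality for the exact dynamics.

The coupling to the bath need not be constant. For example, it is tunable in levitated setups [6]. Pancotti *et al.* [7] showed that modulating it speeds up quantum isothermal processes and raises the efficiency at maximum power. Odajima *et al.* [8] derived cooling limits under bounded stiffness and feedback damping. The elements of the cycles used below are also known: frictionless finite-time adiabats [9,10], impulsive kicks [11,12], and stepwise isothermal processes [13]. To our knowledge, the largest output power available from controlled friction has not been determined.

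In this Letter, we determine it. We prove an upper bound for every cycle of the exact dynamics, including those with constant friction, and construct cycles that approach the bound. Their output power exceeds $P_{\rm bound}$ at every temperature ratio, by a factor that diverges near equilibrium. We also obtain, for controlled friction, the power–efficiency trade-off raised as a question in Ref. [4].

*Setup and bounds on single strokes.* A particle of unit mass with Hamiltonian $H=p^2/2+\lambda x^2/2$ is coupled, with friction coefficient $\kappa$, to a bath at temperature $T_b$ ($k_B=1$). Its second moments obey

$$\dot\Gamma_{xx}=2\Gamma_{xp},\quad \dot\Gamma_{xp}=\Gamma_{pp}-\lambda\Gamma_{xx}-\kappa\Gamma_{xp},\quad \dot\Gamma_{pp}=-2\lambda\Gamma_{xp}+2\kappa(T_b-\Gamma_{pp}).\tag{1}$$

A cycle consists of bounded measurable controls of some period $\tau$ and a periodic positive-definite solution of Eq. (1). The control constraints are

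$$\lambda(t)\le\lambda_H,\qquad \kappa(t)\ge0,\qquad T_L\le T_b(t)\le T_H,\tag{2}$$

with $\lambda_H>0$ and $0<T_L<T_H$. Further constraints are added later. We write $\theta=T_L/T_H=1-\eta_C$ and denote by $P^*$ the supremum of the output power $P=W/\tau$ over all cycles. In the derivations, time is scaled so that $\lambda_H=1$.

We introduce the width $\sigma=\sqrt{\Gamma_{xx}}$, its velocity $v=\dot\sigma$, the expansion rate $b=v/\sigma$, and the effective temperature $\Theta=\Gamma_{pp}-v^2>0$. Equation (1) becomes

$$\dot v=\Theta/\sigma-\lambda\sigma-\kappa v,\qquad \dot\Theta=-2\Theta b+2\kappa(T_b-\Theta).\tag{3}$$

For any function $f(\Theta)$,

$$fb=\kappa(T_b-\Theta)\frac f\Theta-\frac f{2\Theta}\dot\Theta,\tag{4}$$

and the last term integrates to zero over a cycle. The output work equals the net heat absorbed, $W=\oint\kappa(T_b-\Theta-v^2)dt$. Setting $f=1$ in Eq. (4) gives the entropy balance. Subtracting it with a multiplier $\mu\in(T_L,T_H)$, as is customary in finite-time thermodynamics, yields

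$$W=\oint\kappa\left[\frac{(T_b-\Theta)(\Theta-\mu)}\Theta-v^2\right]dt.\tag{5}$$

The first term is nonpositive when $\Theta\notin[T_L,T_H]$. We drop it there and use Eq. (4) again:

$$W\le\oint\left[(f_H-f_L)\,b-\kappa v^2\right]dt.\tag{6}$$

Here $f_H=\Theta-\mu$ on $[\mu,T_H]$, $f_L=\mu-\Theta$ on $[T_L,\mu]$, and both vanish elsewhere.

An expansion (compression) stroke is a maximal time interval on which $v>0$ ($v<0$). Define

$$\mathcal P_H(\mu)=\max_{0<\phi<\pi/2}\frac{T_H\sin^2\phi+\mu\ln\cos^2\phi}{2\phi},\tag{7}$$

$$\mathcal P_L(\mu)=\max_{0<\phi<\pi/2}\frac{-T_L\tan^2\phi-\mu\ln\cos^2\phi}{2\phi}.\tag{8}$$

Under any protocol obeying (2), every expansion stroke of duration $\Delta t$ satisfies

$$\int(f_Hb-\kappa v^2)\,dt\le\mathcal P_H(\mu)\,\Delta t,\tag{9}$$

and every compression stroke satisfies

$$\int(f_L|b|-\kappa v^2)\,dt\le\mathcal P_L(\mu)\,\Delta t.\tag{10}$$

These two inequalities are the core of the argument. They are proved in Secs. I and II of the supplementary materials.

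The function $\mathcal P_H$ decreases continuously to zero at $\mu=T_H$, and $\mathcal P_L$ increases continuously from zero at $\mu=T_L$. They therefore cross at a unique $\mu^*$. Let $\mathcal P^*(T_H,T_L)$ be the common value. Summing Eqs. (9) and (10) over all strokes gives $P\le\mathcal P^*$.

*Construction of the optimal cycles.* We use three operations.

- A *pulse* of strong friction replaces $p$ by an independent thermal momentum and leaves $x$ unchanged.
- A repulsive *kick* maps $p\to p+x\tan\phi$.
- A *flight* is an evolution with $\lambda=1$ and $\kappa=0$ for a time $\phi$.

A hot step is a pulse at $T_H$, a kick and a flight, with $\phi=\phi_H$. A cold step is a pulse at $T_L$, a flight and a kick, with $\phi=\phi_L$. After the pulse, the steps act as

$$\text{hot: }(x,p)\to\Big(\frac x{\cos\phi_H}+p\sin\phi_H,\ p\cos\phi_H\Big),$$
$$\text{cold: }(x,p)\to\Big(x\cos\phi_L+p\sin\phi_L,\ \frac p{\cos\phi_L}\Big).\tag{11}$$

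The final momentum is independent of $x$, so the heat taken up in the next pulse does not depend on the width.

Now perform $N_H$ hot steps followed by $N_L$ cold steps. The map of $\Gamma_{xx}$ over one period is affine with slope $\cos^{2N_L}\phi_L/\cos^{2N_H}\phi_H$. If this slope is below one, there is a limit cycle with

$$P=\frac{N_HT_H\sin^2\phi_H-N_LT_L\tan^2\phi_L}{2(N_H\phi_H+N_L\phi_L)}.\tag{12}$$

Choose $\phi_H,\phi_L$ as the maximizers in Eqs. (7) and (8) at $\mu^*$, and let $N_L/N_H$ tend to $\ln\cos\phi_H/\ln\cos\phi_L$ from above. The logarithms then cancel, and $P\to\mathcal P^*$.

Pulses and kicks are limits of admissible controls: apply $\kappa=\varepsilon^{-2}$, or $\lambda=-\varepsilon^{-1}\tan\phi$, for a time $\varepsilon\to0$. The affine period map converges, and the linear part of its limit has spectral radius below one. Hence the limit cycle and its heats converge as well.

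*Maximum output power.* The bound and the construction together give our main result. Under the constraints (2), for all $0<T_L<T_H$,

$$\boxed{P^*=\sqrt{\lambda_H}\,\mathcal P_H(\mu^*)=\sqrt{\lambda_H}\,\mathcal P_L(\mu^*).}\tag{13}$$

Inertia thus keeps the power finite even when the coupling is unlimited. The value $P_{\rm bound}$ of Ref. [4] satisfies (Sec. V)

$$P_{\rm bound}\le\frac{\sqrt{\lambda_H}\,T_H}8(1-\sqrt\theta)^2,\qquad \frac{P^*}{P_{\rm bound}}\ge\frac2{\arccos\theta^{1/4}}>1.\tag{14}$$

With many steps, the efficiency of our cycles tends to

$$\eta=1-\theta\,\frac{\tan^2\phi_L\,\ln\cos\phi_H}{\sin^2\phi_H\,\ln\cos\phi_L}.\tag{15}$$

For $\eta_C\to0$, expanding Eqs. (7) and (8) gives $\phi_H^2\simeq\phi_L^2\simeq\eta_C/3$, and

$$P^*\simeq\frac{\sqrt{\lambda_H}\,T_H}{6\sqrt3}\,\eta_C^{3/2},\qquad \eta\simeq\frac23\eta_C.\tag{16}$$

The linear-response limit $\eta_C/2$ [14] does not apply, because the driving does not become weak as $\eta_C\to0$. For $\theta\to0$, the ratio $P^*/(\sqrt{\lambda_H}T_H)$ tends to $\max_\phi\sin^2\phi/(2\phi)\approx0.362$.

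The same solution determines the power at a given efficiency. Suppose that $T_b$ takes only the values $T_H$ and $T_L$, and let $Q_H,Q_L$ be the net heats absorbed from the two baths. For $\theta<\alpha\le1$ (Sec. III),

$$\sup\frac{\alpha Q_H+Q_L}\tau=\sqrt{\lambda_H}\,\mathcal P^*(\alpha T_H,T_L).\tag{17}$$

Inserting the angles that are optimal for $(\alpha T_H,T_L)$ into Eqs. (12) and (15) traces the maximum power at each efficiency $W/Q_H$, from the point of maximum power up to $\eta_C$.

The kicks require a transiently inverted trap. We therefore also impose the two-sided stiffness constraint of Ref. [4] and a bound on the friction:

$$0\le\lambda_L\le\lambda(t)\le\lambda_H,\qquad 0\le\kappa(t)\le\kappa_H\le\infty.\tag{18}$$

With $\Lambda=\lambda_H-\lambda_L>0$, define

$$\Pi=\sup_{0\le z_2<z_1<1}\frac{\eta_C^2(z_1^2-z_2^2)/16}{\sqrt{2\eta_C(z_1-z_2)/\Lambda}+\frac1{2\kappa_H}\ln\frac{1-z_2}{1-z_1}}.\tag{19}$$

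We prove in Sec. IV that, as $\eta_C\to0$,

$$\big[1-O(\eta_C^{1/2})\big]\,\Pi\le P^*/T_H\le\Pi+O(\eta_C^2),\tag{20}$$

with constants depending only on $\lambda_L$ and $\lambda_H$. For $\kappa_H=\infty$, the supremum is at $z_1\to1$, $z_2=1/3$, so that

$$P^*=\frac{\sqrt{\lambda_H-\lambda_L}\,T_H}{12\sqrt3}\,\eta_C^{3/2}+O(\eta_C^2).\tag{21}$$

Near equilibrium, forbidding inverted traps ($\lambda_L=0$) thus costs only a factor of two. For fixed finite $\kappa_H$, Eq. (5) gives $P\le\kappa_H(T_H-T_L)^2/(16T_L)$. The lower bound in Eq. (20), with $z_{1,2}$ near $1/2$, matches this, so $P^*\simeq\kappa_HT_H\eta_C^2/16$ however large $\kappa_H$ is. Equation (19) describes the crossover at $\kappa_H\sim\sqrt{\Lambda/\eta_C}$.

The gain is already visible for the parameters $T_H=\lambda_H=1$, $T_L=0.9$, $\lambda_L=0.5$ of Ref. [4], where $P_{\rm bound}<3.3\times10^{-4}$. Apply a hot pulse at $\sigma_1=0.8^{-1/2}$ and a cold pulse at $\sigma_2=1.02\sigma_1$. Join them by frictionless strokes with $\ddot\sigma=\pm0.19\sigma_1$ that start and end at rest. Then $\lambda=\Theta/\sigma^2-\ddot\sigma/\sigma$ stays in $[0.5,1]$, and

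$$P=\frac{(1-1.02^{-2})(1-0.9\times1.02^2)}{8\sqrt{2/19}}\approx9.5\times10^{-4}.$$

*Conclusion.* With the friction as a control, we have determined exactly the maximum output power of a harmonic Brownian heat engine whose stiffness is bounded from above. An intermediate friction coefficient is a compromise between fast thermalization and low drag. The optimal cycles avoid this compromise by applying friction only when the width is at rest.

The gain over Ref. [4] comes from this additional control, which costs no work in the Langevin model. For constant friction, Eq. (13) is only an upper bound. Under the constraints (18), the exact maximum far from equilibrium remains open.

---

## Supplementary materials

Sections I and II prove the stroke bounds (9) and (10). Section III derives Eq. (17), Sec. IV proves Eq. (20), and Sec. V proves Eq. (14).

The first two sections use the verification method of optimal control [15], with an auxiliary function $E=\max\Psi$ maximized over a few parameters. Along a trajectory, $E$ is Lipschitz. At almost every time, $\dot E$ equals $\dot\Psi$ with the parameters frozen at any maximizer, because $E-\Psi\ge0$ vanishes at that time. Throughout, $s=\sin\phi$, $c=\cos\phi$, and $(\cdot)_+$ denotes the positive part.

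### I. Bound for expansion strokes

Here $T=T_H$ and $\mathcal P=\mathcal P_H(\mu)>0$. While $\Theta>T$, the integrand in Eq. (9) is nonpositive. Once $\Theta\le T$, this persists until the stroke ends at $v=0$. We consider only this final part.

#### A. Auxiliary function

For $r\in[0,1]$, $\phi\in[0,\pi/2]$ and $\rho\in[c^2,1]$, set

$$\Psi=r^2v^2+\Theta_r(1-\rho)+\mu\ln\rho-\xi^2-2\mathcal P\phi,$$

where $\Theta_r=T-r^2(T-\Theta)$ and $\xi=(rvc-\sigma s)_+$. The parameter $r$ describes a partial pulse. Let $E=\max\Psi$. The best $\rho$ is $\max\{c^2,\min(1,\mu/\Theta_r)\}$.

By Eq. (7), $T(1-\rho)+\mu\ln\rho\le2\mathcal P\phi$. Hence

$$\Psi\le r^2\left[v^2-(T-\Theta)(1-\rho)\right]-\xi^2.\tag{S1}$$

For a lower bound, take $r=\rho=1$ and $\sigma\tan\phi=(v-\mathcal P/\sigma)_+$, and use $\phi\le\tan\phi$. Together these give

$$(v-\mathcal P/\sigma)_+^2\le E\le v^2.\tag{S2}$$

Thus $E-v^2$ is nonpositive initially and zero at the end. Equation (9) follows by integration once we show that

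$$R\equiv\tfrac12\tfrac d{dt}(E-v^2)+f_Hb-\kappa v^2-\mathcal P\le0.$$

#### B. Differential inequality

If $E=0$, then $\dot E=0$, and Eq. (S2) gives $\sigma v\le\mathcal P$. Therefore $R=(\lambda\sigma^2-\Theta+f_H)b-\mathcal P\le0$.

Let $E>0$. A maximizer then has $r>0$ and $\phi>0$. It also has $\phi<\pi/2$, since $\max_\rho\Psi$ has slope $-2\mathcal P$ near $\pi/2$. Stationarity of $\max_\rho\Psi$ in $\phi$ reads

$$\mathcal P=g\tan\phi+\xi(rvs+\sigma c),\qquad g=(\Theta_rc^2-\mu)_+.\tag{S3}$$

The terms of $R$ proportional to $\kappa$ are $-\tfrac12\kappa r\,\partial_r\Psi-\kappa r^2(1-\rho)(T-T_b)\le0$. The coefficient of $\lambda$ is $\sigma[(1-r^2)v+rc\xi]\ge0$. We may therefore set $\kappa=0$ and $\lambda=1$:

$$R\le(1-r^2)(\sigma^2-\Theta)b+\xi\left[rc(\sigma-\Theta/\sigma)+sv\right]-r^2\Theta(1-\rho)b+f_Hb-\mathcal P.$$

With $\Theta_*=\min(\Theta,\mu)=\Theta-f_H$ and $r$ times Eq. (S3), this becomes

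$$R\le(1-r^2)v(\sigma+\xi s)-(\Theta_*-r^2\rho\Theta)b-rg\tan\phi-rc^2\Theta(rb-\tan\phi)_+-(1-r)\mathcal P.\tag{S4}$$

*Case $r=1$.* Here $\rho\Theta-\Theta_*=g\le c^2\Theta$, so

$$R\le g(b-\tan\phi)-c^2\Theta(b-\tan\phi)_+\le0.$$

*Case $r<1$.* Stationarity in $r$ gives $r[v^2-(T-\Theta)(1-\rho)]=\xi vc$. By Eq. (S1), $0<E\le\xi(rvc-\xi)\le r^2v^2/4$. Hence $\xi>0$, and Eq. (S2) implies

$$(1-r)\sigma v\le\mathcal P.\tag{S5}$$

Since $rvc=\xi+\sigma s$, the stationarity condition can be rewritten as

$$r(T-\Theta)(1-\rho)=v(\sigma+\xi s)\tan\phi.$$

So $\rho<1$ and $\rho\Theta_r=\mu+g$. Define $\chi=(1/\rho-1)\cot\phi$, which satisfies $\chi\le\tan\phi<rb$. The first term of Eq. (S4) equals $r(\mu+g-\rho\Theta)\chi$.

If $g>0$, then $\rho=c^2$ and $\chi=\tan\phi$, and the right side of Eq. (S4) is $r\mu\chi-\Theta_*b-(1-r)\mathcal P$. If $g=0$, then $\rho\Theta\le\Theta_*$, so $r(\Theta_*-\rho\Theta)\chi\le(\Theta_*-r^2\rho\Theta)b$. In both cases,

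$$R\le r(\mu-\Theta)_+\chi-(1-r)\mathcal P.\tag{S6}$$

It remains to treat $\Theta<\mu$. At fixed $\phi$ and $\rho$, the function $\Psi(r',\phi,\rho)$ is quadratic for $r'\ge r$, with vertex $r$ and linear coefficient $2\sigma vsc$. Comparing the maximizer with $(1,\phi,1)$ gives

$$\frac{(1-r)^2\sigma vsc}r=E-\Psi(1,\phi,\rho)\ge-\mu\ln\rho-\Theta(1-\rho)\ge(\mu-\Theta)(1-\rho).$$

Thus $r(\mu-\Theta)\chi\le(1-r)^2\sigma v\le(1-r)\mathcal P$ by Eq. (S5), and $R\le0$. This proves Eq. (9).

### II. Bound for compression strokes

Here $T=T_L$ and $\mathcal P=\mathcal P_L(\mu)>0$. Equation (8) states that

$$\mu\ln\rho-T(\rho-1)\le2\mathcal P\arccos\rho^{-1/2}\qquad(\rho\ge1).\tag{S7}$$

We prove slightly more than Eq. (10): the term $-\kappa v^2$ may be omitted whenever $T_b\ge\mu$. In this section, the actual state is written $(\sigma,u_a,\Theta_a)$, with $u_a=-v>0$.

#### A. Auxiliary function

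Consider a flight of duration $\phi$ starting from width $\sigma$, velocity $-u$ and temperature $\Theta$. It ends with a velocity $-u_f$ and a width given by $\sigma_f^2=(\sigma c-us)^2+\Theta s^2$. Define

$$\Psi=u^2-\Theta(\rho-1)+\mu\ln\rho-2\mathcal P\phi,\qquad\rho=\max(1,\sigma^2/\sigma_f^2).$$

For $\Theta_a\ge T$, let $E$ be the maximum of $\Psi$ over $r\in[0,1]$ and $\phi\in[0,\pi/2]$, where

$$u=ru_a,\qquad\Theta=T+\delta,\qquad\delta=r^2(\Theta_a-T).$$

With $\beta=\arctan|b|$, we have $\sigma_f/\sigma\ge\cos(\phi+\beta)$. Equation (S7) and the choice $(r,\phi)=(1,0)$ then give

$$0\le E-u_a^2\le2\mathcal P\beta.\tag{S8}$$

By Eq. (3), $d|b|/dt\le1+b^2$, so $\beta$ is at most the time elapsed in the stroke. Before $\Theta_a$ first satisfies $\Theta_a\ge T$, we have $f_L=0$, and afterwards this inequality persists. By Eq. (S8), it therefore suffices to show for $\Theta_a\ge T$ that

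$$R\equiv\tfrac12\tfrac d{dt}(E-u_a^2)+f_L(\Theta_a)|b|-\kappa u_a^2\,\mathbf 1_{T_b<\mu}-\mathcal P\le0.$$

If $E=u_a^2$, the derivative vanishes. Comparison with $r=1$ and small $\phi$ gives $(\mu-\Theta_a)|b|\le\mathcal P$, so $R\le0$. From now on, $E>u_a^2$.

#### B. Properties of a maximizer

A maximizer has $\rho>1$ and, by Eq. (S7), $r>0$. Its angle is the smallest one producing this $\rho$, so $u_f\ge0$. This excludes $\phi=\pi/2$, where $\partial_\phi\sigma_f^2=2\sigma u>0$.

At the instant considered, we rescale lengths so that $\sigma_f=1$, with temperatures and $\mathcal P$ scaling as length squared. Stationarity in $\phi$ gives

$$\mathcal P=\Delta\,u_f,\qquad\Delta\equiv\mu-\Theta\rho,$$

so both factors are positive. Define $\psi\in(0,\pi/2)$ by $\sigma=1/\cos\psi$, and write

$$s_0=\sin\psi,\quad c_0=\cos\psi,\quad m=\tan\psi,\quad\omega=u_f/m,\quad y=s/s_0,\quad q=\sigma c-us.$$

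The correlation $\langle x(0)x(\phi)\rangle$ of the flight equals both $\sigma q$ and $c+u_fs$. Hence

$$q=cc_0+\omega ss_0,\qquad us=mn,\qquad n\equiv cs_0-\omega sc_0>0,$$
$$\Theta s^2=1-q^2=n^2+(1-\omega^2)s^2,\qquad mq-n=\omega s/c_0.\tag{S9}$$

The derivatives of $\Psi$ are $\tfrac12\sigma\,\partial_\sigma\Psi=\Delta(1-\sigma cq)$ and

$$G\equiv-\partial_\Theta\Psi=m^2+\Delta s^2,\qquad S\equiv\tfrac12u\,\partial_u\Psi=u^2+\Delta qus=(n/s)^2G+\mathcal Pny.\tag{S10}$$

Optimality in $r$ gives $S\ge\delta G$, with equality if $r<1$. For $r<1$, Eqs. (S9) and (S10) therefore imply

$$T=1-\omega^2-\mathcal Pny/G,\qquad q-s\delta/u=m\omega s/(c_0G)>0.\tag{S11}$$

In particular, $\omega<1$ in that case.

#### C. The inequality $E\le S$ for $r<1$

Put $J=\delta/\Theta\in(0,1)$, $\ell=\ln(\Theta/T)=-\ln(1-J)$, and $d=\psi-\phi$. The function $\arccos\rho^{-1/2}$ is concave in $\ln\rho$, with slope $1/(2m)$ at the maximizer. Applying Eq. (S7) at $\rho\Theta/T$ thus gives

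$$\mu(\ln\rho+\ell)-\Theta\rho+T\le2\mathcal P\psi+\mathcal P\ell/m.$$

Since $\delta\le\Theta\ell$, it follows that

$$E\le u^2+2\mathcal Pd-\ell K,\qquad K\equiv\mu-\Theta-\mathcal P/m=\Theta m^2+\Delta(1-\omega)>0.\tag{S12}$$

This settles the case $d\le0$. For $d>0$, we use

$$q=\omega\cos d+(1-\omega)cc_0,\qquad n=\sin d+(1-\omega)sc_0,\qquad y=\cos d-\frac{\sin d}m,$$

and make three estimates. The first is

$$S-u^2=\mathcal Pqn/\omega\ge\mathcal P\sin d\cos d.\tag{S13}$$

For the second, set $\epsilon=n^2/(s^2\delta)$, so that Eq. (S10) reads $S(1-\epsilon)=\mathcal Pny$. The identity

$$n^2-(1-\omega^2)(s_0^2-s^2)=(\omega cs_0-sc_0)^2$$

and Eq. (S9) give $\epsilon J\ge1-y^2$. Hence $\epsilon/(1-\epsilon)\ge(1-y^2)/(Jy^2)$, and

$$\frac S{\mathcal P}\ge n\Big[y+\frac{1/y-y}J\Big]\ge\sin d\,\Big[y+\frac{1/y-y}J\Big]+(1-\omega)s_0c_0.\tag{S14}$$

For the third, note that $S-JK=\Delta J(\omega-q^2)$ and

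$$q^2=\omega\cos^2d+(1-\omega)c^2c_0^2-\omega(1-\omega)s^2s_0^2.$$

With $\Delta\omega=\mathcal P/m$, this gives

$$\frac{S-JK}{\mathcal P}\le\frac{\sin^2d+(1-\omega)s_0^2}m=\sin d\,(\cos d-y)+(1-\omega)s_0c_0.\tag{S15}$$

Subtract Eq. (S15) from Eq. (S14). Because $1/y-y$ has slope at most $-2$ on $(0,1]$ and $y<\cos d$,

$$JK\ge\mathcal P\sin d\,\Big[\cos d+\frac{\sec d-\cos d}J\Big].$$

Differentiation shows that $\ell\ge J$ and $\ell\ge2J^2$. Thus $\ell K\ge\mathcal P\sin d\,(2\sec d-\cos d)$. Adding Eq. (S13) gives

$$\ell K+S-u^2\ge2\mathcal P\tan d\ge2\mathcal Pd,$$

and Eq. (S12) yields $E\le S$.

#### D. Differential inequality

Every maximizer satisfies

$$u_a^2\le S,\qquad\Theta_a<\mu.\tag{S16}$$

For $r=1$, both follow from $\Delta>0$. For $r<1$, the first follows from Sec. II C. The second then follows from Eq. (S11), since

$$\Theta_a-T=\delta u_a^2/u^2\le\delta S/u^2=\delta+\Delta qs\delta/u\le\delta+\Delta q^2<\mu-T.$$

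The terms of $\tfrac12\tfrac d{dt}(E-u_a^2)$ proportional to $\kappa$ are

$$\kappa\left[u_a^2-S+r^2G(\Theta_a-T_b)\right].$$

They are at most $\kappa u_a^2$, because $S\ge\delta G$. By Eq. (S16), they are nonpositive when $T_b\ge\mu$. The coefficient of $\lambda$ is $\sigma(S-u_a^2)/u_a\ge0$. Setting $\kappa=0$ and $\lambda=1$, we find

$$R\le\frac{u_a}\sigma(A+r^2B)-\mathcal P,$$
$$A=\mu-\sigma^2-\tfrac12\sigma\,\partial_\sigma\Psi-\delta G-\frac{S\delta}{u^2},\qquad B=\frac{S(\sigma^2-T)}{u^2}-TG.$$

The quantity $u(A+B)/\sigma$ is the value of $\tfrac12\tfrac d{dt}(\Psi-u^2)+(\mu-\Theta)u/\sigma$ along a flight starting from $(\sigma,u,\Theta)$. Since $\partial_\phi\Psi=0$, we may evaluate it with $\dot\phi=-1$, which keeps $\sigma_f$ and $\Theta\rho$ fixed. The result is $\mathcal P$. Therefore

$$R\le(1-r^2)\frac{u_a}\sigma A-(1-r)\mathcal P.\tag{S17}$$

The right side vanishes for $r=1$. For $r<1$, energy conservation in the flight, $\sigma^2+u^2+\Theta=1+u_f^2+\Theta\rho$, and Eqs. (S9)–(S11) give

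$$A=T-1-u_f^2+\Delta q\,(q-s\delta/u)=-\sigma^2u_f^2/G<0.$$

Hence $R\le0$ in all cases, which proves Eq. (10).

### III. Output power at a given efficiency

Let $\mu$ be the crossing point for the pair $(\alpha T_H,T_L)$. Define $f_L$ with $\mu$ and $f_H$ with $\mu/\alpha$, and put $f=\alpha f_H-f_L$. Let $w=\alpha$ when $T_b=T_H$, and $w=1$ when $T_b=T_L$.

On $[T_L,T_H]$ we have $\alpha\Theta-\mu\le f\le\Theta-\mu$, and $f=0$ outside. Hence $(T_b-\Theta)(w\Theta-\mu-f)\le0$ for all $\Theta$. As in Eqs. (5) and (6),

$$\alpha Q_H+Q_L\le\oint(fb-w\kappa v^2)\,dt.$$

Expansion strokes are bounded by $\alpha$ times Eq. (9), and compression strokes by the strengthened form of Eq. (10). Both rates equal $\mathcal P^*(\alpha T_H,T_L)$.

For our cycles, $Q_H=\tfrac12N_HT_H\sin^2\phi_H+O(1)$ and $Q_L=-\tfrac12N_LT_L\tan^2\phi_L+O(1)$. They approach the bound as $N_{H,L}\to\infty$, which proves Eq. (17).

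Let $P_\alpha$ and $\eta_\alpha$ be their limiting power and efficiency. For an engine, Eq. (17) reads

$$P\left[1-(1-\alpha)/\eta\right]\le P_\alpha\left[1-(1-\alpha)/\eta_\alpha\right],$$

with a positive right side. So $\eta\ge\eta_\alpha$ implies $P\le P_\alpha$. The numerators in Eqs. (7) and (8) are first convex and then concave, so the maximizing angles are unique and continuous in $\alpha$. They vanish as $\alpha\to\theta$, where $\eta_\alpha\to\eta_C$. All efficiencies between $\eta_1$ and $\eta_C$ are therefore covered.

### IV. Optimization with a nonnegative stiffness and bounded friction

Set $T_H=\lambda_H=1$ and $\mu=1-\eta_C/2$, and write $\Theta=\mu+\eta_Cz/2$. We take $\eta_C$ small. Note that $\Pi=O(\eta_C^{3/2})$.

#### A. Construction of heat-engine cycles

Choose nearly optimal $z_1,z_2$ in Eq. (19), with corresponding temperatures $\Theta_1,\Theta_2$. If $\kappa_H=\infty$, replace it by a sufficiently large finite value. Put $\epsilon=\Theta_1-\Theta_2$ and $N=\lceil\sqrt{\eta_C}/\epsilon\rceil$.

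We use $N$ hot relaxations $\Theta_2\to\Theta_1$, followed by $N$ cold relaxations $T_L/\Theta_2\to T_L/\Theta_1$. Each has $\kappa=\kappa_H$, $v=0$ and $\lambda=\Theta/\sigma^2$. They are joined by frictionless strokes, which conserve $\Theta\sigma^2$, so the cycle closes exactly. The output work is

$$W=\frac{N\epsilon}2\Big(1-\frac{T_L}{\Theta_1\Theta_2}\Big)\ge\frac{N\mu\eta_C^2(z_1^2-z_2^2)}8.$$

Each relaxation lasts $\frac1{2\kappa_H}\ln\frac{1-z_2}{1-z_1}$, up to a factor $1+O(\eta_C)$.

The width varies by a relative amount $O(\sqrt{\eta_C})$ around a value $\sigma_0$, and we choose $\sigma_0^{-2}=(1+\lambda_L)/2$. In the frictionless strokes we prescribe $\ddot\sigma=\pm\sigma_0[\Lambda/2-O(\sqrt{\eta_C})]$, which keeps $\lambda=\Theta/\sigma^2-\ddot\sigma/\sigma$ admissible. All but two of these strokes last $2\sqrt{\epsilon/\Lambda}\,[1+O(\sqrt{\eta_C})]$. The two that connect the hot and cold parts last $O(\sqrt{\eta_C})$, whereas $N\sqrt\epsilon\ge1$. This gives the lower bound in Eq. (20).

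#### B. Upper bound

Let $f=0$ for $|z|\ge1$, and otherwise

$$f=\operatorname{sgn}(z)\left[\frac{\eta_C|z|}2-\frac{2\Pi}{\kappa_H\eta_C(1-|z|)}\right]_+.$$

The expression in brackets is concave in $|z|$, so it is positive on a single interval. Equation (19) therefore gives, for every temperature interval $I$ on one side of $\mu$,

$$\tfrac12\int_I|f|\,d\Theta\le2\Pi\sqrt{|I|/\Lambda}.\tag{S18}$$

By Eqs. (4) and (5), $W=\oint(fb-\kappa v^2+\mathcal R)\,dt$, where

$$\mathcal R=\kappa(T_b-\Theta)(\Theta-\mu-f)/\Theta\le\min(\Pi/T_L,\ \kappa\eta_C^2).$$

We divide the cycle according to the threshold $v_0=4\eta_C$.

*Times with $|v|\le v_0$.* Let $\chi=(1-\sigma)_+$. Using $|f|\le\eta_C\min(\Theta,1)$, $1-\chi\le\sigma$ and Eq. (3), we find

$$|fb|\le\eta_C(\chi\Theta|b|+v_0)\le\eta_C(\chi|v|\dot v+2v_0+\kappa v^2).$$

The integral of $\chi|v|\dot v$ over these times equals $\oint\chi\,dV$, with $V=\tfrac12\operatorname{sgn}(v)\min(v^2,v_0^2)$. It is thus at most $\tfrac12v_0^2\oint|\dot\chi|\,dt$.

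By Sec. II A, a compression stroke of duration $t<\pi/2$ leaves at least a fraction $\cos t$ of the width. Any compression stroke therefore raises $\chi$ by at most its duration, and $\oint|\dot\chi|\,dt\le2\tau$. These times thus contribute at most $\Pi$ times their duration, plus $O(\eta_C^2)\tau$.

*Intervals with $|v|>v_0$.* Consider a maximal such interval, of duration $t$, with end temperatures $\Theta_i,\Theta_f$ and largest width $\sigma_m$. The velocity is the same at its two ends. Put

$$L=\int|b|,\qquad k=\int\kappa,\qquad D=\int\kappa v^2\ge16\eta_C^2k.$$

By Eq. (4), its contribution $w$ to $W$ satisfies

$$w\le\frac12\left|\int_{\Theta_f}^{\Theta_i}\frac f\Theta\,d\Theta\right|-\frac78D\le\frac{\eta_C^2}2-\frac78D.\tag{S19}$$

We claim that $w\le[\Pi+O(\eta_C^2)]t$. By Eq. (S19), we may assume that $\Theta$ visits $[T_L,1]$, that $D\le\eta_C^2$ (so $k\le1/16$), that $\Pi t\le\eta_C^2$, and that $t$ is below a small fixed constant.

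Suppose first that $\sigma_m^2\le1/8$. Integrating $v\dot v$ gives

$$\int\Theta|b|\le\int\sigma^2|b|+D\le\min(1/16,\,L/8)+D.$$

By Eq. (3), $\Theta\ge T_L-1/8-2D-2k\ge1/2$ throughout. Hence $L\le3D$, and $w\le\eta_CL/2-D+\eta_C^2k\le0$.

Now let $\sigma_m^2>1/8$. Integrating Eq. (3) backward from the end in an expansion, or forward from the start in a compression, gives $|v|\le v_0+\sigma_mt+D/v_0$. Consequently $\sigma\ge\sigma_m/2$, $|b|=O(t+\eta_C)$, and $\int\kappa|b|=O(\eta_C)$. By Grönwall's inequality, $\Theta/\sigma^2$ varies by $O(t^2+\eta_C)$.

Insert $\dot b=\Theta/\sigma^2-\lambda-b^2-\kappa b$ into

$$\int_0^tb\,dt'=\frac t2\left[b(0)+b(t)\right]+\int_0^t\Big(\frac t2-t'\Big)\dot b\,dt'.$$

Constants drop out of the last integral, and $\lambda$ ranges over an interval of length $\Lambda$. Therefore

$$L\le\frac{\Lambda t^2}8\left[1+O(t^2)\right]+O(\eta_Ct).$$

The part of $[T_L,1]$ between $\Theta_i$ and $\Theta_f$ has length at most $2L+2\eta_Ck$. In Eq. (S19), we apply Eq. (S18) to the leading part of this length and $|f|\le\eta_C/2$ to the remainder:

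$$w\le\Pi t\left[1+O(t^2+\eta_C)\right]+O(\eta_C^2t)+\eta_C^2k-\tfrac78D\le\left[\Pi+O(\eta_C^2)\right]t.$$

Summing all contributions proves the upper bound in Eq. (20).

### V. Comparison with sliced cycles

Section IV of the supplementary materials of Ref. [4] gives $P_{\rm bound}=\sqrt{\lambda_H}\,T_H\sup h$, where

$$h=\frac{\sqrt2(1-a)(y-\theta a)}{(a+\sqrt y)^2}\sqrt{\frac{a^2-y}{1-a^2}},\qquad\theta a<y<a^2,\quad 0<a<1.$$

Substituting $y=aw$, with $\theta<w<a$, we obtain

$$h=\sqrt{\frac{2a}{1+a}}\,\frac{(w-\theta)\sqrt{(1-a)(a-w)}}{(\sqrt a+\sqrt w)^2}\le\frac{(w-\theta)(1-w)}{8w}\le\frac{(1-\sqrt\theta)^2}8.$$

Equation (12), with $\phi_H=\phi_L=\arccos\theta^{1/4}$ and $N_L/N_H\to1$, gives

$$P^*\ge\frac{\sqrt{\lambda_H}\,T_H(1-\sqrt\theta)^2}{4\arccos\theta^{1/4}}.$$

These two bounds prove Eq. (14).
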